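\documentclass[aps,pre,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{The Anderson transition of pairs, trimers and larger composites on the Bethe lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group of particles bound by pairwise attraction on a graph is expected
to localise as one heavy particle would. That expectation has rested on
replacing the group by a rigid point. I prove it for the full interacting
Hamiltonian, on both sides of the transition and for groups of every
size. For $k$ particles with hopping $t$ and on-site attraction $U$ on a
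disordered Bethe lattice, the small parameter is $\tau=t/(U\sqrt{k})$. As
$\tau\to0$ the local Green function of the composite on the real axis
converges to that of one particle, at every rescaled disorder. The
composite has absolutely continuous spectrum where the particle has, and
pure point spectrum where the real cavity solution is stable. These two
single-particle thresholds, which cavity theory identifies, enclose the
critical disorder of the composite after multiplication by
$(t/U)^{k-1}/(k-1)!$, for bounded $t/U$. The limit includes pairs and
trimers at strong attraction, and large groups at any fixed attraction,
even one too weak to bind a pair or a trimer. The fragility of a bound
group grows factorially with its size.
\end{abstract}

\maketitle

\section{Introduction}
Most models of higher-order networks start from a list of
groups~\cite{battiston}. Vazquez recently proposed to derive the groups
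instead, as bound states of particles that interact only in
pairs~\cite{vazquez}. On the Bethe lattice he found that three attracting
particles bind before two do, as on the cubic lattice~\cite{mattis}, and
he asked how much disorder such an object tolerates before it stops
moving. His answer is about a tenth of what a single particle tolerates.
It comes from replacing the trimer by a rigid point, with
nearest-neighbour hopping and independent site energies, and rescaling
the cavity transition of Abou-Chacra, Anderson and Thouless~\cite{acat}.
Does the interacting Hamiltonian have that transition, and what becomes
of the factor ten for a larger group?

The rigid picture is older than this application. Bernstein, Eilbeck and
Scott computed the hopping of $k$ tightly bound bosons~\cite{bes}, and
Mansikkam\"aki, Laine and Silveri compared it with the disorder to
estimate when the ground state of a finite chain spreads~\cite{mls}.
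The theorems for interacting particles give sufficient conditions for
localisation, at a fixed particle number~\cite{cs,aw09} or for
one-dimensional droplets~\cite{bw,eks}. The theorems on extended states
concern one particle. On trees they cover weak
disorder~\cite{klein,asw,ds} and, for unbounded potentials, reach the
mobility edge~\cite{aw13,bapst,al}; recent preprints treat hyperbolic and
Euclidean lattices~\cite{bo,openai}. I know of no published proof that
locates the transition of a bound composite, or shows that it has an
extended phase.

The obstacle is that a composite is not a particle on a tree. It hops
to all distances, so there are loops and the cavity recursion does not
close. Each site energy affects its amplitudes everywhere, so the
dependence on the disorder is neither local nor of finite rank. These
corrections are small, but the spectral type is decided when the
regulator $\eta$ goes to zero at a fixed correction, and smallness alone
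is no protection there: an arbitrarily weak radial random potential
destroys the absolutely continuous spectrum of a rooted tree~\cite{asw}.
Section~\ref{sec:model} states the results. Section~\ref{sec:band} bounds
the corrections uniformly in $k$, and Sec.~\ref{sec:avg} supplies the
disorder averages. Section~\ref{sec:ext} treats the extended phase,
Secs.~\ref{sec:forget} and~\ref{sec:loc} the localised one, and
Sec.~\ref{sec:Wc} draws the consequence for the critical disorder.

The ingredients divide as follows. Known are the leading-order
hopping~\cite{bes}, fractional moments and finite-volume
criteria~\cite{am,asfh}, resampling for perturbations of infinite
rank~\cite{aenss}, and the passage to second moments~\cite{graf}. The
pairing of Jensen's inequality with an energy average is the idea of
Aizenman, Sims and Warzel~\cite{asw}, who used it at vanishing disorder,
and weights like those of Eq.~\eqref{eq:weights} appear in the work of
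Anantharaman and Sabri~\cite{as}. New as a calculation is the control of
the effective Hamiltonian by $t/(U\sqrt k)$, which admits weak
attraction. New as results are the extended phase of the composite
throughout the single-particle extended phase, its localisation up to the
cavity threshold, and the factorial law that follows.

\section{Model and the two phases}
\label{sec:model}
Take $k\ge2$ distinguishable particles on the Bethe lattice of branching
$K\ge2$, with adjacency matrix $A$, distance $d$, root $o$ and
$|x|=d(o,x)$. Up to a constant, the Hamiltonian of Ref.~\cite{vazquez} is
\begin{equation}
 H=-tJ+UD+W\sum_x\omega_xn_x .
\end{equation}
Here $J=\sum_pA_p$ moves one particle along one edge, $n_x$ counts the
particles on $x$, and $D$ counts the pairs of particles that are on
different sites. The $\omega_x$ are independent and uniform on
$[-\frac12,\frac12]$. I write $|x\rangle$ for the configuration with all
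particles on $x$, $P$ for the projector on these configurations, and
$Q=1-P$.

The reference problem is one particle with Hamiltonian
$h=-\lambda A+\omega$. Its local Green function is
$g(z)=\langle o|(h-z)^{-1}|o\rangle$, with $z=E+i\eta$, and its cavity
Green functions obey
\begin{equation}
 \Gamma_x=\Big(\omega_x-z-\lambda^2\sum_{j=1}^K\Gamma_j\Big)^{-1},
 \label{eq:cavity}
\end{equation}
where $j$ runs over the children of $x$. Call $E$ \emph{extended},
$E\in\cA_\lambda$, if $\im\Gamma_x(E+i0)>0$ almost surely. For almost
every other $E$ the boundary value is almost surely real, because the
probability $q$ of being real obeys $q=q^K$~\cite{aw13}. Call
$(\lambda,E)$ \emph{stable} if Eq.~\eqref{eq:cavity} at $z=E$ has a real
solution in distribution such that, for some $s\in(0,1)$ and along a
descending path,
\begin{equation}
 \beta_\ell=K^\ell\,\EE\prod_{i=1}^{\ell}|\lambda\Gamma_{x_i}|^s
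 \longrightarrow0 .
 \label{eq:stable}
\end{equation}
This is the linear stability criterion of Ref.~\cite{acat}. The
fractional-moment criterion of Refs.~\cite{am,aw13}, that
$\sum_\ell\beta_\ell$ evaluated at $E+i\eta$ stay bounded as $\eta\to0$,
implies it by a weak limit. The two notions give two thresholds,
\begin{equation}
\begin{split}
 w_-&=\sup\{1/\lambda:\ \cA_\lambda\text{ has positive measure}\},\\
 w_+&=\sup\{1/\lambda:\ \text{some }(\lambda,E)\text{ is not stable}\}.
\end{split}
\end{equation}
It is known that $w_->0$~\cite{klein} and $w_+<\infty$~\cite{am}. Cavity
theory identifies both with $W_c/t$, the critical disorder of one
particle. None of the proofs below uses that identification.

Throughout, $0<W\le U/20$, $K$ is fixed, and the limit
\[
 \tau=\frac{t}{U\sqrt k}\to0
\]
is taken along any sequence of $k$ and $U/t$. Section~\ref{sec:band}
defines a shift $\kappa$ and a hopping $t_k$ from the clean problem. Set
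\begin{equation}
 \cH=\frac{H+\kappa}{kW},\qquad \lambda=\frac{t_k}{kW},
\end{equation}
with $\cG=(\cH-z)^{-1}$ and $G(x,y)=\langle x|\cG|y\rangle$. The
\emph{composite band} is the spectrum of $H$ below $U(k-1)/2$. In the
units of $\cH$ it lies in $|E|\le E_1=2\sqrt K\lambda+1$.

\emph{Result A.} Let $\tau\to0$ and $\lambda\to\lambda_0\in(0,\infty)$.
Then $G(o,o;E+i0)$ converges to $g(E+i0)$, taken at $\lambda_0$, in
measure with respect to $dE\,d\PP$ on bounded energy intervals. If
$I\subset\cA_{\lambda_0}$ has positive measure, then for all late enough
terms of the sequence $\cH$ almost surely has absolutely continuous
spectrum in $I$.

\emph{Result B.} For every compact set $\mathcal S$ of stable points with
$|E|\le E_1$ there are $\tau_0,\eta_0,\mu,C>0$ such that, for
$\tau<\tau_0$, $0<\eta<\eta_0$ and $(\lambda,E)\in\mathcal S$,
\begin{equation}
 \sum_xe^{\mu|x|}\,\eta\,\EE|G(x,o;E+i\eta)|^2\le C .
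 \label{eq:decay}
\end{equation}
The spectrum of $\cH$ is then almost surely pure point in every interval
$I$ with $\{\lambda\}\times I\subset\mathcal S$.

In both statements $\eta$ goes to zero before $\tau$ does. Constants $C$
may depend on $K$, on the range of $\lambda$ and on the stable solution
in use, but never on $k$ or $U$.

\section{The band of a composite}
\label{sec:band}
The operator $J$ has norm of order $k$, but it is smaller near the
coincident configurations. Let $m=k-\max_xn_x$, so that
$2D=k^2-\sum_xn_x^2\ge km$. Let $\bar D=\max(D,k-1)$, which equals $D$ on
the range of $Q$. The function $\phi=\prod_x\sqrt{n_x!}$ satisfies
\[
 \frac{J\phi}{\phi}=\sum_x\sum_{y\sim x}\sqrt{n_x(n_y+1)}\le C\sqrt{\bar D}.
\]
Indeed, the $2(K+1)$ terms that involve the most occupied site are each
at most $\sqrt{(k+1)(m+1)}$, and the others sum to at most $2(K+1)m$. The
Schur test then gives
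\begin{equation}
 \|\bar D^{-1/4}J\bar D^{-1/4}\|\le C .
 \label{eq:J}
\end{equation}

For $\kappa\ge0$ the clean self-energy is
\begin{equation}
 \Sigma=t^2PJQ\,[Q(UD+\kappa-tJ)Q]^{-1}QJP .
\end{equation}
It is a sum over paths of configurations with positive weights, $t$ per
hop and $(UD+\kappa)^{-1}$ per intermediate configuration. After
Eq.~\eqref{eq:J} is applied to every hop, each intermediate configuration
keeps a factor $D^{-1/2}\le(k-1)^{-1/2}$. The paths of $n$ hops therefore
contribute an operator of norm at most $kU(C\tau)^n$. Since $\Sigma_{xx}$
decreases with $\kappa$, the equation $\kappa=\Sigma_{xx}$ has one
solution, and this fixes $\kappa$. Define $t_k=\Sigma_{xy}$ for
neighbours $x,y$. Both numbers are at most $CkU\tau^2$.

\emph{Nearest neighbours.} Put $D_j=j(k-j)$. The $k!$ direct paths give
\begin{equation}
 t_k\ge t_k^0\prod_{j=1}^{k-1}\Big(1+\frac{\kappa}{UD_j}\Big)^{-1},\quad
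 t_k^0=\frac{k\,t^k}{(k-1)!\,U^{k-1}},
 \label{eq:tk0}
\end{equation}
and in particular $t_k\ge kU(\tau/2)^kk^{-k/2}$.

For an upper bound, let the level of a configuration be the number of
particles on the $y$ side of the edge, so that $D\ge D_j$ at level $j$.
Cut each path at its last departure from each of the levels
$0,\dots,k-1$. The $k$ forward hops are operators of norm at most
$\sqrt{j(k-j+1)}$, whose product is $k!$. The two end pieces are
$|x\rangle$ and $|y\rangle$, up to vectors of norm $C\tau$. The piece at
level $j$ is bounded entrywise by $(UD_j)^{-1}(r_0+r_1+r_2)$, where the
terms have zero, one and at least two hops. Equation~\eqref{eq:J} gives
\[
 \|r_0\|\le1,\quad \|r_1\|\le\frac{Ct}{U\sqrt{D_j}},\quad
 \|r_2\|\le\frac{Ct^2}{U^2D_j},
\]
the last because $D\ge D_j/2$ one hop away from level $j$. On
configurations with all particles on $x$ and $y$, $r_0=1$. There $r_1$ has
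norm at most $t\sqrt{Kk}/(UD_j)$, since each such configuration has $Kk$
hops off the edge and their images are all distinct.

Expand the product in the first factor that departs from the direct
paths, and use $\sum_jD_j^{-1/2}\le C$ and $\sum_jD_j^{-1}\le C\ln k/k$.
Together with Eq.~\eqref{eq:tk0} this yields
\begin{equation}
 t_k=t_k^0\big[1+O(e^{Ct/U}\tau\ln k)\big].
 \label{eq:tk}
\end{equation}
The error vanishes when $\tau\to0$ with $t/U$ bounded, because
$\tau\ln k\le C\sqrt{\tau t/U}$.

\emph{Longer hops.} Let $d=d(x,y)\ge2$. A path from $|x\rangle$ to
$|y\rangle$ has at least $kd$ hops. For each edge between $x$ and $y$,
and each $j$, mark the first moment at which $j$ particles are beyond that
edge. These moments are distinct, and at least $k/2$ values of $j$ have
$D_j\ge k^2/8$. So at least $k$ intermediate configurations have
$D\ge k^2/8$. Split every factor $D^{-1/2}$ at that value, at a cost $2^n$.
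Each of those $k$ factors gains $Ck^{-1/2}$, and
\begin{equation}
 \frac{\Sigma_{xy}}{t_k}\le
 \frac{kU(C\tau)^{kd}k^{-k/2}}{kU(\tau/2)^kk^{-k/2}}\le(C'\tau)^{d}.
 \label{eq:far}
\end{equation}
Thus $\Sigma=\kappa+t_kA+\Sigma^{\rm far}$, with $\Sigma^{\rm far}$ small
even on the scale of $t_k$.

\emph{Disorder.} Write $N_x=n_x/k$, $N_S=\sum_{x\in S}N_x$ and
$V=\sum_x\omega_xN_x$. The cloud around the composite is
\[
 Y=[Q(H+\kappa-kWz)Q]^{-1}\,tQJP ,
\]
and $Y_0$ is its value at $\omega=0$, $z=0$. For $|z|\le E_1+1$ and small
$\tau$ one has $kW|V-z|\le U(k-1)/2$. By Eq.~\eqref{eq:J}, the term of $Y$
with $n\ge1$ hops then has norm at most $(C\tau)^n$. The Schur complement
formula and the resolvent identity give, exactly, $G=F^{-1}$ and
$\cG P=(P+Y)G$, with
\begin{equation}
\begin{split}
 F&=-\lambda A+\omega-z+B,\\
 B&=Y_0^{\mathsf T}(V-z)Y-\lambda\Sigma^{\rm far}/t_k .
\end{split}
\end{equation}
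If $\omega$ and $\omega'$ differ only on a set $S$, then
$B-B'=Y'^{\mathsf T}(V-V')Y$ and $|V-V'|\le N_S$. In $n$ hops no particle
moves further than $n$. Counting hops and using Eq.~\eqref{eq:far}, with
$\delta=C\tau$,
\begin{align}
 |B_{xy}|&\le\delta^{\max(1,d(x,y))},\label{eq:B1}\\
 |B_{xy}-B'_{xy}|&\le\delta^{d(x,S)+d(y,S)},\label{eq:B2}\\
 \|N_S^{1/2}(P+Y)|x\rangle\|&\le2\delta^{d(x,S)}.\label{eq:B3}
\end{align}

Equation~\eqref{eq:J} also gives $QHQ\ge0.9\,U(k-1)$ on the range of $Q$.
Below that energy $F$ decreases with real $z$. It is positive at $-E_1$
and negative at $E_1$, so the composite band lies between them.

\section{Averaging over three sites}
\label{sec:avg}
Let $S$ have at most three sites, and let $\PP_S$ be the probability over
their energies with all others fixed. Let $G'$ be the Green function for
any fixed values $\omega'$ of the energies in $S$. For $x,x'\in S$, any
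$y$ and any $r>0$,
\begin{align}
 \PP_S\{|G(x,x')|>r\}&\le C/r,\label{eq:apriori}\\
 \PP_S\{|G(x,y)|>rZ_S\}&\le C/r,\label{eq:resample}
\end{align}
where $Z_S=\sum_c\delta^{d(c,S)}|G'(c,y)|$.

The argument follows Ref.~\cite{aenss}. Write $\omega_v=\xi+\nu_v$ on $S$,
with $\nu_x=0$, and fix $\nu$. For $\im\xi<0$ the operator
$\mathcal K(\xi)=N_S^{1/2}\cG N_S^{1/2}$ is analytic, has non-negative
imaginary part and has norm at most $1/|\im\xi|$. Its expectation in a
vector $a$ is thus the Stieltjes transform of a measure of mass at most
$\|a\|^2$. The weak-$L^1$ bound for such transforms and polarisation show
that $|\langle a,\mathcal Kb\rangle|>r\|a\|\|b\|$ on a set of real $\xi$
of measure at most $C/r$. Since $N_S|x\rangle=|x\rangle$, integration over
$\nu$ gives Eq.~\eqref{eq:apriori}. The bound on the mass also gives
$\EE_{\{x\}}\im G(x,x)\le\pi$.

Next, by the resolvent identity,
\[
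 G(x,y)=G'(x,y)-\langle x|\mathcal K(\xi)|\xi b_1+b_2\rangle ,
\]
where $b_1$ and $b_2$ do not depend on $\xi$ and have norm at most
$C\|N_S^{1/2}\cG'|y\rangle\|$. By Eq.~\eqref{eq:B3} this is at most
$CZ_S$, which proves Eq.~\eqref{eq:resample}.

Equation~\eqref{eq:apriori} holds equally for the inverse of any
restriction of $F$ to a subset of sites, since restricting $F$ amounts to
deleting some configurations $|v\rangle$ from $\cH$. It also holds for one
particle with absorbing boundary terms.

Finally, let $\mathcal B$ be an event with $\PP_S(\mathcal B)\le p$ for all
values of the other energies. Integrating the tail~\eqref{eq:resample} and
averaging over $\omega'$ gives, for $x\in S$ and $s<1$,
\begin{equation}
 \EE\big[1_{\mathcal B}|G(x,y)|^s\big]\le
 Cp^{1-s}\sum_c\delta^{sd(c,S)}\,\EE|G(c,y)|^s .
 \label{eq:rare}
\end{equation}

\section{The composite is extended where a particle is}
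\label{sec:ext}
This section proves Result A. Index the sequence by $n$, and choose
$\eta_n\to0$ so fast that $G(o,o;E+i\eta_n)-G(o,o;E+i0)\to0$ in measure.
It is then enough to work at $z=E+i\eta_n$.

\emph{A recursion that survives the loops.} Let $\cT_x$ be the subtree
descending from $x\ne o$. Let $F_x$ be the restriction of $F$ to $\cT_x$,
computed with the energies outside $\cT_x$ set to zero, and put
$G_x=F_x^{-1}$ and $\gamma_x=G_x(x,x)$.

The usual order parameter $\im\gamma_x$ is hard to follow, because a
small amplitude on a distant resonance can cancel its main term. I replace
it by the worst case over such amplitudes,
\begin{equation}
 X_x=\inf\big\{\|G_xf\|^2:\ f(x)=1,\ |f(a)|\le\delta^{d(a,x)/2}\big\}.
 \label{eq:X}
\end{equation}
This number is positive and finite. The triples
$(\Gamma_x,\gamma_x,X_x)$, with $\Gamma_x$ taken at $\lambda_0$ and
$E+i0$, all have the same law, and those of disjoint subtrees are
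independent. I claim that, with probability tending to one,
\begin{equation}
\begin{split}
 \Big(\omega_x-z-\lambda^2\sum_j\gamma_j\Big)\gamma_x&=1+o(1),\\
 [1-o(1)]\,\lambda^2|\gamma_x|^2\sum_jX_j&\le X_x .
\end{split}
 \label{eq:rec}
\end{equation}

To see this, write $d_a=d(a,x)$. Join the operators $F_j$ to a site of
diagonal element $\omega_x-z$ by hoppings $-\lambda$. By
Eqs.~\eqref{eq:B1} and~\eqref{eq:B2}, $F_x$ is the result plus a matrix
$R$ with $|R_{ab}|\le\delta^{\max(1,d_a+d_b)}$. Put $M=\delta^{-1/10}$. By
Eq.~\eqref{eq:apriori}, outside an event of probability $C/M$,
\[
 |G_v(a,b)|\le M^{1+d(a,v)+d(b,v)}
\]
for all $a,b\in\cT_v$, with $v$ equal to $x$ or to a child of $x$. For $f$
admissible in Eq.~\eqref{eq:X}, the vector $u=G_xf$ then satisfies
$|u(b)|\le2M^{1+d_b}$, $u(x)=\gamma_x+O(M^2\sqrt\delta)$ and
$|(Ru)(a)|\le CM^2\delta^{\max(1,d_a)}$. On $\cT_j$ the equation $F_xu=f$
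reads
\[
 u=G_jf_j,\qquad f_j=\lambda u(x)|j\rangle+f-Ru .
\]

For $f=|x\rangle$ this gives $u(j)=\lambda\gamma_x\gamma_j+O(M^3\delta)$.
The equation at $x$ is then the first line of Eq.~\eqref{eq:rec}, which
implies $|\gamma_x|\ge1/(CM)$. For general $f$ it follows that
$f_j(j)=\lambda\gamma_x[1+O(M^3\sqrt\delta)]$, while
$|f_j(a)|\le2\sqrt\delta\,\delta^{d(a,j)/2}$ for $a\ne j$. So $f_j/f_j(j)$
is admissible at $j$, and $\|u\|^2\ge\sum_j|f_j(j)|^2X_j$. This is the
second line.

\emph{The limit at one energy.} Fix $E\in\cA_{\lambda_0}$ and write
$\lambda$ for $\lambda_0$. The moments $\EE|\gamma_x|^{\pm1/2}$ are
bounded, by Eq.~\eqref{eq:apriori} applied to $\gamma_x$ and to the Schur
complement expression for $1/\gamma_x$. Hence $\ln|\gamma_x|$ is uniformly
integrable. Divide $X$ by a median. Take a subsequence along which the
joint law of $\omega_x$ and the triples at $x$ and its children converges,
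with $X\in[0,\infty]$.

In the limit Eq.~\eqref{eq:rec} holds without errors, and the children are
independent of each other and of $\omega_x$. The inequality gives
\[
 \PP(X<\infty)\le\PP(X<\infty)^K,\quad \PP(X=0)\le\PP(X=0)^K .
\]
The normalisation makes the first probability at least $\frac12$ and the
second at most $\frac12$, so $0<X<\infty$ almost surely.

Now weight the branches by the flux that one particle sends through them,
\begin{equation}
 \pi_j=\frac{\im\Gamma_j}{\sum_{i=1}^K\im\Gamma_i},\quad
 \varpi(\Gamma)=\EE_0\frac{\im\Gamma\,\im\Gamma_0}{|1-\lambda^2\Gamma\Gamma_0|^2},
 \label{eq:weights}
\end{equation}
where $\EE_0$ averages over an independent extra branch, labelled $0$. One
has $0<\varpi\le1/(4\lambda^2)$. For a bounded function $\varphi$ of the
triple,
\begin{equation}
 \EE\Big[\varpi(\Gamma_x)\sum_j\pi_j\varphi_j\Big]
 =\EE\big[\varpi(\Gamma_x)\varphi_x\big].
 \label{eq:flux}
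\end{equation}
Indeed, $\im\Gamma_x=\lambda^2|\Gamma_x|^2\sum_j\im\Gamma_j$ turns the
left side into
\[
 K\lambda^2\,\EE\,\frac{\im\Gamma_0\,\im\Gamma_1\,\varphi_1}
 {|\omega_x-E-\lambda^2\sum_{i=0}^K\Gamma_i|^2}.
\]
Exchanging the branches $0$ and $1$ replaces $\varphi_1$ by $\varphi_0$,
and undoing the first step gives the right side.

Put $\varphi=\ln(X/\im\Gamma)$. The inequality in Eq.~\eqref{eq:rec}
becomes
\begin{equation}
 \varphi_x\ge2\ln|\gamma_x/\Gamma_x|+\ln\sum_j\pi_je^{\varphi_j}.
 \label{eq:phi}
\end{equation}
Under the measure with weight $\varpi(\Gamma_x)\pi_j$, the variables
$\varphi_x$ and $\varphi_j$ have the same law, by Eq.~\eqref{eq:flux}.
Their difference is at least $2\ln|\gamma_x/\Gamma_x|+\ln\pi_j$, which is
integrable. Truncating $\varphi$ and applying Fatou's lemma shows that the
difference has mean at most zero. Therefore
\begin{equation}
 2\Delta+\EE\Big[\varpi\Big(\ln\sum_j\pi_je^{\varphi_j}
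 -\sum_j\pi_j\varphi_j\Big)\Big]\le0,
\end{equation}
where $\Delta=\EE[\varpi(\Gamma_x)\ln|\gamma_x/\Gamma_x|]$. The second term
is non-negative by Jensen's inequality, so $\Delta\le0$.

If $\Delta=0$, the $\varphi_j$ are almost surely equal. They are
independent, so $\varphi$ is constant. Equation~\eqref{eq:phi} and
$\Delta=0$ then force $|\gamma_x|=|\Gamma_x|$, that is,
\[
 \Big|\omega_x-E-\lambda^2\sum_j\gamma_j\Big|
 =\Big|\omega_x-E-\lambda^2\sum_j\Gamma_j\Big|
\]
for almost every value of the independent variable $\omega_x$. Both sums
lie in the closed upper half-plane, so they are equal, and
$\gamma_x=\Gamma_x$.

Let $\Delta_n(E)$ be the same expectation before the limit. The argument
has shown that $\limsup_n\Delta_n(E)\le0$, and that
$\gamma_x\to\Gamma_x$ in probability along any subsequence on which
$\Delta_n(E)\to0$.

\emph{The average over energies.} For each $\omega$, $\gamma_x$ is a
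diagonal element of a resolvent. So $\ln\gamma_x(z+i\eta_n)$ is analytic
in the upper half-plane, with imaginary part in $[0,\pi]$ and a bounded
value at $z=i$. Mapped to the disc, these functions are bounded in the
Hardy space $H^2$, uniformly in $n$ and $\omega$. They converge to
$\ln\Gamma_x(z)$ near $z=i$, because $\|B\|\le C\delta$. Their boundary
values therefore converge weakly in $L^2(dE/(1+E^2))$.

Testing against the bounded function $\varpi1_{\cA_\lambda}$ and averaging
over $\omega$ gives $\int_{\cA_\lambda}\Delta_n\,dE\to0$. The $\Delta_n$
are uniformly bounded and their positive parts tend to zero, so
$\Delta_n\to0$ in $L^1(\cA_\lambda)$. Every subsequence then has a further
one converging almost everywhere, and hence $\gamma_x\to\Gamma_x$ in
measure on $\cA_\lambda$. The first line of Eq.~\eqref{eq:rec}, derived at
$o$ with $K+1$ branches, gives $G(o,o)\to g$ there.

Outside $\cA_\lambda$ the function $g$ is real. For each rational $c$ the
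Hardy-space argument shows that $\arg[G(o,o)-c]$ converges weakly to
$\arg(g-c)$. That limit is $0$ or $\pi$, an endpoint of the allowed range,
so the convergence is in measure. Values of $c$ just below and just above
$g$ confine $G(o,o)$ to a small neighbourhood of $g$, which proves the
convergence at all energies.

The absolutely continuous density of $|o\rangle$ is
$\pi^{-1}\im G(o,o;E+i0)$. So there is absolutely continuous spectrum in
$I$ with positive probability. That event is invariant under the
automorphisms of the tree, and by ergodicity it has probability one.

\section{A stable solution forgets the boundary}
\label{sec:forget}
The localised side needs a single-particle fact first. Restrict $h$ to the
ball $\Lambda=\{|a|\le L\}$, subtract arbitrary self-energies $\sigma_a$
with $\im\sigma_a\ge0$ on the outer shell, and call the Green function
$g^\sigma$. If $(\lambda,E)$ is stable, then for every $\epsilon>0$ there
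is an $L$ such that
\begin{equation}
 \sup_\sigma\EE|g^\sigma(o,a)|^s\le\epsilon K^{-L},\qquad |a|=L-1,\,L,
 \label{eq:forget}
\end{equation}
and the bound persists in a neighbourhood of $(\lambda,E)$ with
$\eta\ge0$.

Work first on the rooted tree of depth $L$, with root $x_0$. Build the
stable solution on it, using the same energies up to depth $L-2$ and
independent ones from depth $L-1$ on. Let $\psi(a)$ be the product of
$\lambda\Gamma_b$ along the path from $x_0$ to $a$, omitting $x_0$. Cut
$\psi$ off after depth $L-1$ and apply $h-\sigma-E$. The result is
$\Gamma_{x_0}^{-1}|x_0\rangle+\rho$, where $\rho$ lives on the last two
shells and $\sum_a\EE|\rho(a)|^s\le C(\beta_{L-1}+\beta_L)$. Hence
\[
 1-g^\sigma(x_0,x_0)/\Gamma_{x_0}=\sum_ag^\sigma(x_0,a)\rho(a).
\]
The vector $\rho$ is bounded by a function of $\psi$, and $\psi$ is
independent of the energies at $x_0$ and on the last two shells. By
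Eq.~\eqref{eq:apriori} the $s$-th moment of the right side tends to zero.
So $g^\sigma(x_0,x_0)$ converges in law to $\Gamma$, uniformly in
$\sigma$.

Now take a path $x_0,\dots,x_L$ and put
$b_L=\sup_\sigma K^L\EE|g^\sigma(x_0,x_L)|^s$. Factorising at $x_\ell$,
\[
 g^\sigma(x_0,x_L)=\lambda^2g_-(x_0,x_{\ell-1})\,
 g^\sigma(x_\ell,x_\ell)\,g_+(x_{\ell+1},x_L),
\]
where $g_\pm$ belong to two components left by removing $x_\ell$. They are
independent of each other and of $\omega_{x_\ell}$, and the average over
$\omega_{x_\ell}$ bounds the middle factor.

Let $L\to\infty$ at fixed $\ell$. The side branches of the first segment
converge in law to independent copies of $\Gamma$. With the uniform
integrability given by Eq.~\eqref{eq:apriori}, $\EE|g_-|^s$ converges,
uniformly in $\sigma$, to its value in the stable solution. There, as a
function of $\omega=\omega_{x_{\ell-1}}$, $g_-$ has the form
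$c/(\omega-\alpha)$. Restoring the branch at $x_\ell$ shifts $\alpha$ by
the independent variable $\lambda^2\Gamma_{x_\ell}$ and turns $g_-$ into
$\Gamma_{x_0}\psi(x_{\ell-1})$. The average of $|\omega-\alpha|^{-s}$ is
comparable to $(1+|\alpha|)^{-s}$, so the shift lowers the moment by at
most a constant factor. Therefore
\[
 b_L\le[C\beta_{\ell-1}+o(1)]\,b_{L-\ell-1},
\]
with $C$ independent of $\ell$. Choosing $\ell$ large gives $b_L\to0$.

Passing from the rooted tree to the ball costs one average over
$\omega_o$. The case $|a|=L-1$ follows by conditioning on the outer shell.
At fixed $L$, the resolvent identity and Eq.~\eqref{eq:apriori} make the
moments continuous in $(\lambda,z)$, uniformly in $\sigma$. This proves
Eq.~\eqref{eq:forget}.

\section{The composite is localised where the cavity solution is stable}
\label{sec:loc}
By compactness it suffices to prove Result B near one stable point. Fix
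$y\notin\Lambda$ and put $u=G(\cdot,y)$ and $f(x)=\EE|u(x)|^s$. Primes
denote quantities with the energies in $\Lambda$ replaced by independent
copies, so that $\EE|u'(x)|^s=f(x)$.

Let $\tilde B$ equal $B'$ on pairs of sites in the same branch outside
$\Lambda$, and zero elsewhere. By Eqs.~\eqref{eq:B1} and~\eqref{eq:B2},
the $(a,c)$ entries of $\tilde B-B$ and $\tilde B-B'$ are at most
$\delta^{\max(1,d(a,\Lambda)+d(c,\Lambda))}$. In
$\tilde F=-\lambda A+\omega-z+\tilde B$ each branch is attached to
$\Lambda$ by one edge. Its inverse $\tilde G$ therefore equals $g^\sigma$
on $\Lambda$, with $\sigma$ depending on $\omega'$ only. For $a$ in the
branch with root $b$ and parent $b^-$,
\[
 \tilde G(o,a)=\lambda g^\sigma(o,b^-)\hat G_b(b,a),
\]
where $\hat G_b$ inverts the restriction of $F'$ to that branch.

Let $\theta$ be the indicator of $|a|\ge L$. It commutes with $\tilde B$,
and $Fu=F'u'=|y\rangle$ gives
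\begin{equation}
\begin{split}
 \tilde F(u-\theta u')={}&\lambda[A,\theta]u'-\theta(\omega-\omega')u'\\
 &+(\tilde B-B)u-\theta(\tilde B-B')u' .
\end{split}
 \label{eq:identity}
\end{equation}
Applying $\tilde G$ and evaluating at $o$ expresses $u(o)$ through the
right side. I bound $f(o)$ by three sums of the form $\sum_cq(c)f(c)$, and
measure each by its mass $\sum_cq(c)e^{\mu|c|}$, with $\mu=1/L$.

The first comes from the first line of Eq.~\eqref{eq:identity}, which
lives on the last two shells of $\Lambda$. Given $\omega'$, both $u'$ and
$\sigma$ are fixed, so Eq.~\eqref{eq:forget} applies. The mass is at most
$C\epsilon$, with $C$ independent of $L$. Choose $L$ to make it less than
$\frac14$.

The second comes from resonances. These are the events
$|g^\sigma(o,a)|>M$ for $a\in\Lambda$, and
$|\hat G_b(b,a)|>M^{d(a,\Lambda)}$ for $a\notin\Lambda$. Fix the resampled
energies, and take $S=\{o,a\}$ in the first case and $S=\{o,a,b\}$ in the
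second. By Eq.~\eqref{eq:apriori} the $\PP_S$ probabilities are at most
$C/M$ and $CM^{-d(a,\Lambda)}$. Equation~\eqref{eq:rare} bounds the part
of $\EE|u(o)|^s$ carried by each event. For $M^{1-s}>2eK$ and small
$\delta$ the sum over $a$ converges, with mass at most $C_LM^{s-1}$.
Choose $M$ to make it less than $\frac14$.

The third comes from the second line of Eq.~\eqref{eq:identity} when there
is no resonance. Then $|\tilde G(o,a)|\le CM^{1+d(a,\Lambda)}$, and for
small $\delta$ the mass is at most $C_{L,M}\delta^s$. Choose $\tau_0$ to
make it less than $\frac14$.

The construction is the same around every site. Hence
\begin{equation}
 f(x)\le\sum_cq(x,c)f(c)\qquad\text{for }d(x,y)>L,
\end{equation}
where $q$ depends only on the distance and has mass at most $\frac34$. By
Eq.~\eqref{eq:apriori}, $f\le C$ everywhere. Iteration gives
$f\le C\sum_{n\ge0}q^n1_{\{d(\cdot,y)\le L\}}$, and so
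\begin{equation}
 \sum_xe^{\mu d(x,y)}f(x)\le C .
 \label{eq:fm}
\end{equation}

To pass to second moments, average $\eta|G(x,y)|^2$ over $\omega_x$ in two
ways. It is at most $\im G(x,x)$, so the average is at most $\pi$. Also
$|G|\le1/\eta$, so Eq.~\eqref{eq:resample} bounds the average by
$CZ_{\{x\}}$. Since $\min(1,Z)\le Z^s$,
\[
 \eta\,\EE|G(x,y)|^2\le C\sum_c\delta^{sd(c,x)}f(c),
\]
and Eq.~\eqref{eq:fm} gives Eq.~\eqref{eq:decay}.

Let $\Pi_r$ be the finite-rank projector on configurations with all
particles within distance $2r$ of $o$. From $\cG P=(P+Y)G$, the bound on
the terms of $Y$ and Eq.~\eqref{eq:decay},
\[
 \eta\,\EE\|(1-\Pi_r)\cG|o\rangle\|^2\le Ce^{-\mu r}.
\]
The RAGE theorem, in the resolvent form of Ref.~\cite{graf}, bounds the
continuous spectral weight of $|o\rangle$ in $I$ by
\[
 \liminf_{r\to\infty}\,\liminf_{\eta\to0}\,
 \frac{\eta}{\pi}\int_I\|(1-\Pi_r)\cG|o\rangle\|^2\,dE .
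\]
By Fatou's lemma this weight vanishes almost surely, and the same holds
for every $|x\rangle$. A vector of the continuous subspace with energies
in $I$ is then orthogonal to all $|x\rangle$, so it lies in the range of
$Q$. The energy there exceeds the band, so the vector is zero. This
completes the proof of Result B.

\section{How fragile a composite is}
\label{sec:Wc}
Let $W_c^{(k)}$ be the supremum of the disorders $W\le U/20$ at which the
composite band fails to be almost surely pure point. Result A gives
absolutely continuous spectrum at values of $kW/t_k$ arbitrarily close to
$w_-$. For $w>w_+$ the set $\{0\le\lambda\le1/w,\ |E|\le E_1\}$ is compact
and stable, so Result B localises the whole band for all
$wt_k/k\le W\le U/20$. Thus, as $\tau\to0$,
\begin{equation}
 w_-\le\liminf\frac{kW_c^{(k)}}{t_k}
 \le\limsup\frac{kW_c^{(k)}}{t_k}\le w_+ .
 \label{eq:bracket}
\end{equation}
For bounded $t/U$, Eq.~\eqref{eq:tk} replaces $t_k$ by $t_k^0$. The
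critical disorder is then $t(t/U)^{k-1}/(k-1)!$ within constant factors,
with no assumption. If $w_-=w_+=W_c/t$, as cavity theory has it, the
constant is exact,
\begin{equation}
 \frac{W_c^{(k)}}{W_c}=\frac{1+o(1)}{(k-1)!}\Big(\frac tU\Big)^{k-1}.
 \label{eq:Wc}
\end{equation}
At $K=2$ the published numerical value $W_c=18.17\,t$~\cite{tm} gives
$18.2\,t^2/U$ for a strongly bound pair and $9.1\,t^3/U^2$ for a trimer.
These disorders tend to zero in units of $t$, so single particles have
extended states there~\cite{klein}.

The law does not need the small subgroups to be bound. The clean Green
function at the band edge is $\sqrt K/(K-1)$, so
\[
 2\sqrt K-A\ge\frac{K-1}{\sqrt K}\,|x\rangle\langle x|
\]
for one particle and any site $x$. Share the kinetic energy of each of $j$
particles equally among its $j-1$ partners, as in the Hall--Post
inequalities~\cite{hallpost}. It follows that $j$ particles do not bind
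when
\begin{equation}
 (j-1)\,U\le2(K-1)t/\sqrt K .
\end{equation}
Fix any size $m$ and any $U>0$ that obeys this at $j=m$. No group of at
most $m$ particles is bound. Yet $\tau\to0$ as $k$ grows, so a large group
is bound, separated by a gap from all its fragments, and obeys
Eq.~\eqref{eq:bracket} with $t_k\sim t_k^0$. With $U$ of order $t/m$ and
the exact $t_k$, Eq.~\eqref{eq:bracket} holds for any $m=o(\sqrt k)$.

The results have limits. They are asymptotic, with no rate, so they
neither confirm nor contradict the finite-$U$ numbers of
Ref.~\cite{vazquez}, and they do not reach the Borromean window of the
trimer, where $\tau$ is not small. They concern one composite, not a
liquid of them. Result A gives absolutely continuous spectrum without
excluding a singular part at the same energies. The equality $w_-=w_+$
for box disorder is a statement about one particle, and it is not proved
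here.

\section{Conclusions}
A composite of $k$ attracting particles on a disordered Bethe lattice has
an extended phase and a localised phase, as properties of the full
Hamiltonian. When $t/(U\sqrt k)\to0$ they fill the extended and the stable
regions of the single-particle phase diagram, rescaled by the hopping
$t_k$ and the disorder $kW$. The rigid-composite rule of
Ref.~\cite{vazquez} is exact in that limit, for every $k$ and every
branching $K\ge2$.

The factor of about ten found for the trimer belongs to one size and one
range of coupling. In the limit studied here the factor is of order
$(k-1)!\,(U/t)^{k-1}$, and it applies also to large groups in which no
pair and no triple could bind alone.

\end{document}
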